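# A short proof of the fluctuation exponents of the stationary log-gamma polymer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seppäläinen proved that the free energy of the stationary log-gamma polymer has variance of order $N^{2/3}$ in the characteristic direction. We give a short self-contained proof of both bounds, which also yields an exponential moment on the scale $N^{1/3}$. The new step is an inequality between four partition functions, obtained by perturbing one boundary twice, independently. It replaces the exit-point estimates of earlier proofs. We then deduce Seppäläinen's companion theorem that the path fluctuates on the scale $N^{2/3}$.

## 1. Introduction

### The model and the theorem

Write $\mathrm{Ga}(s)$ for the gamma law with shape $s$ and rate $1$, and $\mathrm{Be}(s,t)$ for the beta law. Let $\psi=\Gamma'/\Gamma$ and $\psi_1=\psi'$. Since $\psi_1(s)=\sum_{k\ge0}(s+k)^{-2}$, we have $\psi_1>0$ and $\psi_1'<0$.

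Fix $\mu>0$. For $a,b\in(0,\mu)$, the *$(a,b)$-environment* consists of independent weights with
$$
1/Y_{i,0}\sim \mathrm{Ga}(a),\qquad 1/Y_{0,j}\sim \mathrm{Ga}(\mu-b),\qquad 1/Y_{i,j}\sim \mathrm{Ga}(\mu)\qquad(i,j\ge1).
$$
Put $U_i=Y_{i,0}$. The partition function is
$$
Z_{m,n}=\sum_{x}\ \prod_{k=1}^{m+n}Y_{x_k},\qquad Z_{0,0}=1,
$$
where the sum is over up-right lattice paths from $x_0=(0,0)$ to $x_{m+n}=(m,n)$. The polymer measure $Q$ gives each path a probability proportional to its weight.

When $(m,n)$ is understood, $Z(a,b)$ denotes $Z_{m,n}$ in the $(a,b)$-environment. The *stationary* model is the case $a=b=\theta$, and we write $Z=Z(\theta,\theta)$. The characteristic direction is specified by
$$
|m-N\psi_1(\mu-\theta)|\le\gamma N^{2/3},\qquad |n-N\psi_1(\theta)|\le\gamma N^{2/3}. \tag{1}
$$

**Theorem A.** *Let $0<\theta<\mu$ and $\gamma\ge0$. There are constants $0<c,C<\infty$ such that, for all real $N\ge1$ and all $(m,n)\in\mathbb Z_+^2\setminus\{(0,0)\}$ satisfying (1),*
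$$
cN^{2/3}\le \operatorname{Var}(\log Z)\le CN^{2/3}.
$$
*Moreover, $\mathbb E\exp\big(cN^{-1/3}|\log Z-\mathbb E\log Z|\big)\le C$. The constants can be chosen uniformly for $(\theta,\mu,\gamma)$ in a compact set.*

The variance bounds are the main theorem of Seppäläinen [S, Theorem 2.1]. The point $(0,0)$ must be excluded because $Z_{0,0}=1$. Section 2 contains the entire proof. Section 3 proves the path theorem [S, Theorem 2.3]. We do not revisit the applications in [S] to polymers without boundary or with a free endpoint.

### Earlier proofs

The proof in [S] adapts the coupling method of Cator and Groeneboom [CG] and Balázs, Cator and Seppäläinen [BCS]. It expresses the variance through the point where the path exits the axes, compares variances at different parameters, and closes a self-bounding inequality for the exit point. The lower bound needs a separate argument with a reversed polymer and a Brownian limit. Chaumont and Noack [CN] extended this method to four solvable polymers. For the O'Connell–Yor polymer, Noack and Sosoe [NS] shortened the upper bound using convexity in the boundary parameter. They still use the variance identity and the variance comparison.

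The shortest earlier route I know starts from an identity of Rains [R]. Emrah, Janjigian and Seppäläinen [EJS] gave it a short proof and used it to bound right tails in last-passage percolation. Landon and Sosoe [LS] carried this over to polymers, and report overlapping results in the thesis of Xie [X]. The right-tail bounds of [LS], together with the left-tail bound remarked on there, give the order of the variance and of all higher central moments.

On that route the left tail is the hard part. The argument of [LS] differentiates a quantile coupling of the weights, proves monotonicity of the exit point in the parameter, and shifts the origin to obtain an exit-point tail bound. It then transfers that bound to the free energy. The left-tail bound of Emrah, Georgiou and Ortmann [EGO] in last-passage percolation also relies on exit-point bounds.

### What is new

The theorems, including the exponential bounds, are known. The contribution is the proof. We obtain the left tail directly from the Rains identity by one use of Chebyshev's association inequality, namely (7) below, and one use of Hölder's inequality. This gives the explicit bound of Proposition 3, valid in every rectangle. Both variance bounds then follow in a few lines, for all $N\ge1$ at once.

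The proof of Theorem A uses no estimate on the path or its exit point. It also uses no variance identity, differentiation of a coupling, shift of the origin, reversal, or limit theorem. Its two model-specific inputs, Lemmas 1 and 2, are known, and their short proofs are included.

## 2. Proof of Theorem A

We use three textbook facts.

* **Beta–gamma algebra.** If $G\sim\mathrm{Ga}(s)$ and $G'\sim\mathrm{Ga}(t)$ are independent, then $G/(G+G')\sim\mathrm{Be}(s,t)$ and $G+G'\sim\mathrm{Ga}(s+t)$ are independent. Equivalently, if $B\sim \mathrm{Be}(s,t)$ and $G''\sim\mathrm{Ga}(s+t)$ are independent, then $BG''\sim\mathrm{Ga}(s)$ and $(1-B)G''\sim\mathrm{Ga}(t)$ are independent.
* **Monotonicity.** The laws $\mathrm{Ga}(s)$ and $\mathrm{Be}(s,t)$ increase stochastically in $s$, as one sees by adding an independent gamma variable to $G$. Hence $Z(a,b)$ decreases stochastically in $a$ and increases stochastically in $b$.
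* **Chebyshev's association inequality.** If $f,g$ are nondecreasing and $\xi$ takes finitely many real values, then $Ef(\xi)\,Eg(\xi)\le E[f(\xi)g(\xi)]$. Indeed, $(f(\xi)-f(\xi'))(g(\xi)-g(\xi'))\ge0$ for an independent copy $\xi'$.

### 2.1 Stationarity and the Rains identity

Assign to each lattice edge $\{x,x+e\}$, with $e\in\{e_1,e_2\}$, the ratio $Z_x/Z_{x+e}$.

**Lemma 1** ([S]). *In the $(\theta,\theta)$-environment, the ratios along any down-right path from $(0,n)$ to $(m,0)$ are independent. Their law is $\mathrm{Ga}(\theta)$ on horizontal edges and $\mathrm{Ga}(\mu-\theta)$ on vertical edges.*

*Proof.* This holds by definition for the path along the axes. Every other path is reached from that one by successively replacing a corner $(i-1,j-1)$ with $(i,j)$. Let $A$ and $A'$ be the horizontal and vertical ratios removed in such a move. By the recursion $Z_{i,j}=Y_{i,j}(Z_{i-1,j}+Z_{i,j-1})$, the new horizontal and vertical ratios are
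$$
\frac{A}{A+A'}\,Y_{i,j}^{-1}\qquad\text{and}\qquad\frac{A'}{A+A'}\,Y_{i,j}^{-1}.
$$
The weight $Y_{i,j}$ is independent of all ratios on the old path. So the beta–gamma algebra shows that the move preserves the claim. ∎

Writing $Z=Z_{m,0}\cdot(Z_{m,n}/Z_{m,0})$, we get $\mathbb E\log Z=M(\theta)$, where
$$
M(s)=-m\psi(s)-n\psi(\mu-s).
$$

**Lemma 2** (the Rains identity; see [R, EJS, LS]). *For $a,b\in(0,\mu)$,*
$$
\mathbb E\big[Z(a,b)^{a-b}\big]=\exp\int_b^a M(s)\,ds .
$$

*Proof.* Write $Z_{m,n}=U_1\cdots U_m\,D$ with $D=Z_{m,n}/Z_{m,0}$. Multiplying the $\mathrm{Ga}(a)$ density of $y=1/U_i$ by $U_i^{a-b}=y^{b-a}$ gives $\Gamma(b)/\Gamma(a)$ times the $\mathrm{Ga}(b)$ density. So the left side equals $(\Gamma(b)/\Gamma(a))^m$ times the mean of $D^{a-b}$ in the $(b,b)$-environment. In that environment $1/D$ is a product of $n$ independent $\mathrm{Ga}(\mu-b)$ variables, by Lemma 1. The result is
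$$
\Big(\frac{\Gamma(b)}{\Gamma(a)}\Big)^m\Big(\frac{\Gamma(\mu-a)}{\Gamma(\mu-b)}\Big)^n=\exp\int_b^aM(s)\,ds. \qquad ∎
$$

We normalize every partition function by the same constant. Set $W(a,b)=e^{-M(\theta)}Z(a,b)$, $W=W(\theta,\theta)$, and $X=\log W=\log Z-\mathbb E\log Z$. Lemma 2 becomes
$$
\mathbb E\big[W(a,b)^{a-b}\big]=\exp\int_b^a\big(M(s)-M(\theta)\big)\,ds. \tag{2}
$$

### 2.2 The main estimate

Let $h_0=\frac14\min(1,\theta,\mu-\theta)$. For $0<h\le h_0$ put
$$
\Delta=\Delta(h)=\max_{|s-\theta|\le3h}|M(s)-M(\theta)|.
$$

**Proposition 3.** *For every $(m,n)\ne(0,0)$ and $0<h\le h_0$,*
$$
\mathbb E\,e^{h|X|/3}\le 3e^{h\Delta}. \tag{3}
$$

*Proof.* By (2),
$$
\mathbb E\big[W(a,b)^{a-b}\big]\le e^{h\Delta}\qquad\text{if } |a-b|=h\text{ and } a,b\in[\theta-3h,\theta+3h]. \tag{4}
$$

*Positive moments.* As in [EJS], split $Z(a,b)$ according to the first step of the path. The law of the horizontal part does not depend on $b$, and the law of the vertical part does not depend on $a$. So we may reset the irrelevant parameter in each part, and then bound that part by the whole partition function. Since $(x+y)^h\le x^h+y^h$, this gives
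$$
\mathbb E\big[W(\theta-2h,\theta)^h\big]\le \mathbb E\big[W(\theta-2h,\theta-3h)^h\big]+\mathbb E\big[W(\theta+h,\theta)^h\big]\le2e^{h\Delta}. \tag{5}
$$
By monotonicity, also $\mathbb E[W^h]\le 2e^{h\Delta}$.

*Negative moments.* Start from the $(\theta,\theta)$-environment. Let $B_i,B_i'$ $(1\le i\le m)$ be i.i.d. $\mathrm{Be}(\theta-h,h)$ variables, independent of it. Let $Z_B$, $Z_{B'}$ and $Z_{BB'}$ be the partition functions obtained by replacing each $U_i$ with
$$
U_i/B_i,\qquad U_i/B_i',\qquad U_i/(B_iB_i'),
$$
respectively. Let $W_B,W_{B'},W_{BB'}$ be their normalized versions.

Since $B_i/U_i\sim\mathrm{Ga}(\theta-h)$, both $W_B$ and $W_{B'}$ have the law of $W(\theta-h,\theta)$. The law of $B_i'$ stochastically dominates $\mathrm{Be}(\theta-2h,h)$, so the law of $B_i'\cdot(B_i/U_i)$ dominates $\mathrm{Ga}(\theta-2h)$. Hence $W_{BB'}$ is stochastically smaller than $W(\theta-2h,\theta)$. By (4) and (5),
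$$
\mathbb E[W_B^{-h}]=\mathbb E[W_{B'}^{-h}]\le e^{h\Delta},\qquad \mathbb E[W_{BB'}^{\,h}]\le2e^{h\Delta}. \tag{6}
$$

Let $\xi\ge0$ be the number of steps the path takes along the horizontal axis. Put $f(k)=(B_1\cdots B_k)^{-1}$ and $g(k)=(B_1'\cdots B_k')^{-1}$, with $f(0)=g(0)=1$. With all weights and beta variables held fixed,
$$
\frac{Z_B}{Z}=E^Qf(\xi),\qquad \frac{Z_{B'}}{Z}=E^Qg(\xi),\qquad \frac{Z_{BB'}}{Z}=E^Q[f(\xi)g(\xi)].
$$
Both $f$ and $g$ are nondecreasing, so Chebyshev's association inequality gives
$$
\boxed{\,Z_B\,Z_{B'}\le Z\,Z_{BB'}\,} \tag{7}
$$
Thus $W^{-1}\le W_B^{-1}W_{B'}^{-1}W_{BB'}$. By Hölder's inequality and (6),
$$
\mathbb E[W^{-h/3}]\le\Big(\mathbb E[W_B^{-h}]\;\mathbb E[W_{B'}^{-h}]\;\mathbb E[W_{BB'}^{\,h}]\Big)^{1/3}\le2^{1/3}e^{h\Delta}.
$$
Adding $\mathbb E[W^{h/3}]\le(2e^{h\Delta})^{1/3}$ proves (3). ∎

### 2.3 The two variance bounds

We use (1) only through the following consequence, valid for some $K=K(\theta,\mu,\gamma)$:
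$$
K^{-1}N\le m+n\le KN,\qquad |n\psi_1(\mu-\theta)-m\psi_1(\theta)|\le KN^{2/3}. \tag{H}
$$
For bounded $N$, the first inequality holds because $m+n\ge1$. From now on $c,C$ are positive constants that may change from line to line. They depend only on $(\theta,\mu,K)$, uniformly on compact sets.

The second part of (H) says that $|M'(\theta)|\le KN^{2/3}$. The first part gives
$$
cN\le M''(s)=-m\psi_1'(s)-n\psi_1'(\mu-s)\le CN\qquad\text{for }|s-\theta|\le3h_0. \tag{8}
$$
By Taylor's formula,
$$
h\Delta(h)\le C(N^{2/3}h^2+Nh^3)\le C(1+Nh^3). \tag{9}
$$

**Upper bound.** Take $h=h_0N^{-1/3}$. Then (3) and (9) give $\mathbb Ee^{h|X|/3}\le C$. This is the exponential bound of Theorem A, and it implies $\mathbb EX^2\le CN^{2/3}$.

**Lower bound.** Keep this $h$ and put $t=h/6$. By monotonicity and (2),
$$
\mathbb Ee^{tX}\ge\mathbb E\big[W(\theta+\tfrac t2,\theta-\tfrac t2)^t\big]=\exp\int_{\theta-t/2}^{\theta+t/2}\big(M(s)-M(\theta)\big)\,ds\ge e^{cNt^3}\ge1+c.
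$$
Here the linear Taylor term integrates to zero, and (8) bounds the remainder from below. Since $e^x-1\le xe^x$ for all real $x$, the Cauchy–Schwarz inequality and the upper bound give
$$
c\le t\,\mathbb E[Xe^{tX}]\le t\,(\mathbb EX^2)^{1/2}\big(\mathbb Ee^{hX/3}\big)^{1/2}\le Ct\,(\mathbb EX^2)^{1/2}.
$$
Hence $\mathbb EX^2\ge cN^{2/3}$. This completes the proof of Theorem A. ∎

*Remark.* Apply Markov's inequality to (3) with $h=\min(h_0,\varepsilon s^{1/2}N^{-1/3})$ and $\varepsilon$ small. By (9), this gives the two-sided tail bound
$$
\mathbb P(|X|\ge sN^{1/3})\le C\exp\big(-c\min(s^{3/2},sN^{1/3})\big),\qquad s>0.
$$

## 3. The path exponent

Nothing in this section is needed for Theorem A. Let $P=P_{m,n}=\mathbb EQ$ be the annealed path measure of the stationary model. Let $v_0(j)$ and $v_1(j)$ be the smallest and largest $i$ such that the path visits $(i,j)$.

**Theorem B.** *Assume (1).*

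(i) *For $0\le\tau<1$ there are $c,C>0$, depending also on $\tau$, such that for all $N\ge1$ and $r>0$,*
$$
P\big\{v_0(\lfloor\tau n\rfloor)<\tau m-rN^{2/3}\ \text{ or }\ v_1(\lfloor\tau n\rfloor)>\tau m+rN^{2/3}\big\}\le Ce^{-cr^3}.
$$
*The same holds with rows and columns interchanged.*

(ii) *For $0<\tau<1$,*
$$
\lim_{\delta\downarrow0}\ \limsup_{N\to\infty}\ P\big\{|x_k-(\tau m,\tau n)|\le\delta N^{2/3}\text{ for some }k\big\}=0.
$$

This is [S, Theorem 2.3], with $e^{-cr^3}$ in place of $r^{-3}$. Exit-point bounds with cubic exponent appear in [EJS, LS], and quantitative estimates of type (ii) appear in [RSS]. Here the exit-point bound is a consequence of Section 2. The shift of the origin and the comparison with a reversed polymer used below are ideas from [S]. We need only one such comparison, where [S] uses two.

Let $\eta$ be the number of steps along the vertical axis, so that $(\xi,\eta)$ is the last vertex of the path on the axes. Reflection in the diagonal exchanges $(m,\theta,\xi)$ with $(n,\mu-\theta,\eta)$ and preserves (H). So each estimate for $\xi$ also holds for $\eta$, and each estimate for rows also holds for columns. For large $N$, (H) implies $cN\le m,n\le CN$.

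**Lemma 4.** *Under (H), $P(\xi\ge k)\le Ce^{-ck^3/N^2}$ for all $k>0$.*

*Proof.* We may assume that $k$ is an integer with $1\le k\le m$. In the notation of Proposition 3, $Z_B/Z\ge f(k)\,Q(\xi\ge k)$. Therefore
$$
Q(\xi\ge k)\le Q(\xi\ge k)^{h/5}\le\big(B_1\cdots B_k\cdot W_B\cdot W^{-1}\big)^{h/5}.
$$
Since $(\log\Gamma)''=\psi_1>0$,
$$
\mathbb E[B_1^h]=\frac{\Gamma(\theta)^2}{\Gamma(\theta-h)\Gamma(\theta+h)}\le e^{-ch^2}.
$$
Apply Hölder's inequality, and then use $W_B\le W_{BB'}$ together with (3), (6) and (9):
$$
P(\xi\ge k)\le\big(\mathbb E[B_1^h]\big)^{k/5}\big(\mathbb E[W_B^h]\big)^{1/5}\big(\mathbb E[W^{-h/3}]\big)^{3/5}\le Ce^{CNh^3-ckh^2}.
$$
Take $h=\varepsilon k/N$, with $\varepsilon\le h_0/K$ sufficiently small. ∎

**Lemma 5.** *Let $z\in\mathbb Z_+^2$ satisfy $z_1<m$ and $z_2<n$. Under $P_{m,n}$, the last vertex of the path on the boundary of the quadrant $z+\mathbb Z_+^2$ has the law of $z+(\xi,\eta)$ under $P_{(m,n)-z}$.*

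*Proof.* Under $Q$, the path read backwards from $(m,n)$ is a Markov chain. Off the axes, it moves from $x$ to $x-e_i$ with probability proportional to $Z_{x-e_i}$. The array $(Z_{z+x}/Z_z)_x$ satisfies the partition function recursion with bulk weights $Y_{z+x}$. Its boundary ratios are independent of these bulk weights. By Lemma 1 it is therefore the array of partition functions of a $(\theta,\theta)$-environment. The backward chains of the two arrays have the same transitions until they reach the boundary of the quadrant. ∎

**Proof of Theorem B(i).** Put $u=rN^{2/3}$. The event is empty unless $u\le m$, which forces $r\le KN^{1/3}$. By increasing $C$, we may therefore assume that both $r$ and $N$ are large. For $0\le\sigma\le\tau$ let $z_\sigma=(\lfloor\sigma m\rfloor,\lfloor\sigma n\rfloor)$. Then $(m,n)-z_\sigma$ satisfies (H) with a constant depending on $\tau$ but not on $\sigma$.

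If $v_1(\lfloor\tau n\rfloor)>\tau m+u$, the last vertex on the boundary of $z_\tau+\mathbb Z_+^2$ is $z_\tau+(k,0)$ with $k>u$.

If $v_0(\lfloor\tau n\rfloor)<\tau m-u$, then $\sigma=\tau-u/m$ is positive, and the path meets column $\lfloor\sigma m\rfloor$ at a height of at least $\lfloor\tau n\rfloor$. The last vertex on the boundary of $z_\sigma+\mathbb Z_+^2$ is then $z_\sigma+(0,k)$ with $k\ge un/m-1\ge cu$.

By Lemmas 4 and 5, each event has probability at most $Ce^{-cr^3}$. ∎

**Lemma 6.** *Uniformly over $(m,n)$ satisfying (H),*
$$
\lim_{\delta\downarrow0}\limsup_{N\to\infty}P(1\le\xi\le\delta N^{2/3})=0 .
$$

*Proof.* Fix a large $r$ and $0<\delta<1$. Put
$$
\lambda=\theta-rN^{-1/3},\qquad L=\lfloor N^{2/3}\rfloor,\qquad u=\lfloor\delta N^{2/3}\rfloor.
$$
Take $N$ large enough that $\lambda\ge\theta/2$, $n\ge1$ and $1\le u\le L\le m/2$. The constants $c,C$ below do not depend on $r$ or $\delta$.

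*A reversed model.* Place new independent weights on the sites $(i,n+1)$, $1\le i\le m$, with reciprocals of law $\mathrm{Ga}(\lambda)$. Do the same on the sites $(m+1,j)$, $1\le j\le n$, with reciprocals of law $\mathrm{Ga}(\mu-\lambda)$. Seen from the corner $(m+1,n+1)$, these weights and the bulk weights form a $(\lambda,\lambda)$-environment rotated by $180^\circ$. It is independent of $(U_i)$.

Let $T_k$, $H_k$ and $J_k$ be the total weights of the up-right paths from $(k,1)$ to $(m,n)$, $(m,n+1)$ and $(m+1,n)$, respectively. The weights of both endpoints are included. Then $\tilde Z_k=H_k+J_k$ is the partition function of the rotated model at $(m+1-k,n)$. The ratio $J_k/\tilde Z_k$ is the quenched probability that its first step is vertical.

Let $1\le j\le k\le L$. A path from $(j,1)$ to $(m,n)$ or to $(m+1,n)$ must share a vertex with any path from $(k,1)$ to $(m,n+1)$. Exchanging the two paths after their first common vertex is a weight-preserving injection. Hence
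$$
T_jH_k\le T_kH_j,\qquad J_jH_k\le J_kH_j.
$$
On the event $\mathcal G=\{H_L\ge J_L\}$, the second inequality gives $H_k\ge\tilde Z_k/2$ for all $k\le L$. The first then gives $T_j/T_k\le2\tilde Z_j/\tilde Z_k$.

Set $R_k=\log(U_2\cdots U_k\,\tilde Z_k/\tilde Z_1)$, with $R_1=0$. Since $Q(\xi=k)=U_1\cdots U_kT_k/Z$, on $\mathcal G$ we have $Q(\xi=j)\le2e^{R_j-R_k}Q(\xi=k)$. Consequently
$$
Q(1\le\xi\le u)\le2u\exp\Big(\max_{1\le j\le u}R_j-\max_{u\le k\le L}R_k\Big)\qquad\text{on }\mathcal G. \tag{10}
$$

*The event $\mathcal G$ is likely.* Let $\rho(s)=\psi_1(s)/\psi_1(\mu-s)$, so that $\rho'<0$. Put $m'=m+1-L$ and $n'=\lfloor m'\rho(\lambda)\rfloor$. Then $(m',n')$ satisfies (H) for the parameter $\lambda$, with a constant independent of $r$. Also $|n-m\rho(\theta)|\le CN^{2/3}$, so $n'-n\ge crN^{2/3}$ when $r$ is large. Write $P^\lambda$ for the annealed measure with parameter $\lambda$. Markov's inequality, Lemma 5 with $z=(0,n'-n)$, and Lemma 4 give
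$$
\mathbb P(\mathcal G^c)\le2P^\lambda_{m',n}(\eta\ge1)=2P^\lambda_{m',n'}(\eta>n'-n)\le Ce^{-cr^3}. \tag{11}
$$

*The random walk.* By Lemma 1, $R$ has i.i.d. increments distributed as $\log G'-\log G$, where $G'\sim\mathrm{Ga}(\lambda)$ and $G\sim\mathrm{Ga}(\theta)$ are independent. Their mean is $-(r\psi_1(\theta)+o(1))N^{-1/3}$, their variance tends to $2\psi_1(\theta)$, and their fourth moments are bounded. By Donsker's theorem for triangular arrays, the linear interpolation of $k/L\mapsto N^{-1/3}R_k$ converges in law on $[0,1]$ to a Brownian motion $\beta$ started at $0$. Its drift is $-r\psi_1(\theta)$ and its variance parameter is $2\psi_1(\theta)$.

Since $2ue^{-\varepsilon N^{1/3}}\to0$ for every $\varepsilon>0$, (10) and (11) yield
$$
\limsup_{N\to\infty}P(1\le\xi\le u)\le Ce^{-cr^3}+\mathbb P\Big(\max_{[\delta,1]}\beta\le\max_{[0,\delta]}\beta\Big).
$$
This is uniform in $(m,n)$, because the law of $R$ does not depend on $(m,n)$. The last probability tends to $0$ as $\delta\downarrow0$, since $\max_{[0,1]}\beta>0$ almost surely. Finally let $r\to\infty$. ∎

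**Proof of Theorem B(ii).** Let $\delta<1$, $d=\lceil\delta N^{2/3}\rceil$ and $z=(\lfloor\tau m\rfloor-2d,\lfloor\tau n\rfloor-2d)$. For large $N$ we have $z\in\mathbb Z_+^2$, and $(m,n)-z$ satisfies (H) with a constant independent of $\delta$.

A path in the event of (ii) visits $z+[1,4d]^2$. Its last vertex on the boundary of $z+\mathbb Z_+^2$ is therefore within distance $4d$ of $z$. By Lemma 5, the event has probability at most
$$
P_{(m,n)-z}(1\le\xi\le4d)+P_{(m,n)-z}(1\le\eta\le4d).
$$
Lemma 6 completes the proof. ∎

The same argument applies when $(\theta,\mu,\gamma)$ varies with $N$ and converges to an admissible value. So (ii) is also uniform on compact sets of parameters.

## References

[BCS] M. Balázs, E. Cator, T. Seppäläinen, *Cube root fluctuations for the corner growth model associated to the exclusion process*, Electron. J. Probab. 11 (2006); arXiv:math/0603306.

[CG] E. Cator, P. Groeneboom, *Second class particles and cube root asymptotics for Hammersley's process*, Ann. Probab. 34 (2006).

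[CN] H. Chaumont, C. Noack, *Fluctuation exponents for stationary exactly solvable lattice polymer models via a Mellin transform framework*, ALEA 15 (2018), 509–547.

[EGO] E. Emrah, N. Georgiou, J. Ortmann, *Coupling derivation of optimal-order central moment bounds in exponential last-passage percolation*, arXiv:2204.06613.

[EJS] E. Emrah, C. Janjigian, T. Seppäläinen, *Right-tail moderate deviations in the exponential last-passage percolation*, arXiv:2004.04285.

[LS] B. Landon, P. Sosoe, *Upper tail bounds for stationary KPZ models*, arXiv:2208.01507.

[NS] C. Noack, P. Sosoe, *Central moments of the free energy of the O'Connell–Yor polymer*, arXiv:2003.01170.

[R] E. M. Rains, *A mean identity for longest increasing subsequence problems*, preprint, 2000.

[RSS] F. Rassoul-Agha, T. Seppäläinen, X. Shen, *Coalescence and total-variation distance of semi-infinite inverse-gamma polymers*, arXiv:2305.10265.

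[S] T. Seppäläinen, *Scaling for a one-dimensional directed polymer with boundary conditions*, Ann. Probab. 40 (2012), 19–73; corrected version arXiv:0911.2446.

[X] Y. Xie, PhD thesis, 2022, as cited in [LS].
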